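\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{fact}[thm]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\lin}{\mathsf{in}}
\newcommand{\lout}{\mathsf{out}}
\newcommand{\lcyc}{\mathsf{cyc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ent}{ent}

\begin{document}

\title{On Homeomorphically Irreducible Spanning Trees\\ in Almost All Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hist is a spanning tree in which no vertex has degree two. Hoffmann-Ostenhof, Noguchi and Ozeki found a parity obstruction to Hists in cubic graphs, and used it to obtain graphs of arbitrarily high cyclic edge-connectivity with no Hist. We prove that it is the only obstruction for almost all covers of any connected cubic graph, for almost all cubic graphs and for almost all bipartite cubic graphs, also when a lower bound on the cyclic edge-connectivity is prescribed. Where the obstruction applies, two vertices of degree two almost always suffice. We also solve a problem of Acquaviva and Bal.
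\end{abstract}

\section{Introduction}

Graphs in this paper are finite, and they are simple except for the bases and covers defined below. A \textit{Hist} (homeomorphically irreducible spanning tree) is a spanning tree none of whose vertices has degree two. A connected cubic graph with two disjoint cycles is \textit{cyclically $k$-edge-connected} if at least $k$ edges must be deleted to separate two cycles. Albertson, Berman, Hutchinson and Thomassen \cite{ABHT} asked whether, for every $k$, some cyclically $k$-edge-connected cubic graph has no Hist. The answer is the following.

\begin{thm}[Hoffmann-Ostenhof, Noguchi and Ozeki \cite{HNO}]\label{old}
No bipartite cubic graph of order divisible by $4$ has a Hist. For every $k$, some graph of this kind is cyclically $k$-edge-connected.
\end{thm}

Let $h(G)$ be the least number of vertices of degree two in a spanning tree of a cubic graph $G$ of order $n$. A spanning tree with $t$ such vertices has
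\begin{equation}\label{leaves}
(n-t)/2+1
\end{equation}
leaves. So $h(G)$ is even, and the obstruction in Theorem \ref{old} says that $h(G)\ge2$. The reason is that the edges outside a Hist form disjoint cycles through its $n/2+1$ leaves, and this applies to multigraphs as well. We turn this necessary condition into an exact formula for $h(G)$ which holds for almost all $G$.

A \textit{base} is a connected cubic multigraph $B$ without loops, in which we allow \textit{semi-edges}. A semi-edge has one end and contributes $1$ to its degree. We call $B$ bipartite only if it has no semi-edge. An \textit{$N$-cover} of $B$ has a \textit{fibre} $\{v\}\times\{1,\dots,N\}$ for each vertex $v$ of $B$. Each edge of $B$ is replaced by a perfect matching between the fibres of its ends, and each semi-edge by a perfect matching within the fibre of its end (in which case $N$ must be even). In a \textit{random $N$-cover} these matchings are uniform and independent \cite{AL}. We write a.a.s.\ for ``with probability tending to $1$''.

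\begin{thm}\label{main}
Let $B$ be a base, let $G$ be a random $N$-cover of $B$, and let $n=|V(G)|$. As $N\to\infty$, a.a.s.
\[
h(G)=\begin{cases}2&\text{if $B$ is bipartite and $n\equiv0\pmod 4$,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{thm}

No assumption is made on Hists in $B$, and $B$ may have bridges. The first corollary contains the answer of \cite{HNO}, together with its converse.

\begin{cor}\label{covers}
Let $B$ be a connected cubic graph and let $k\ge1$. For all large $N$ there are cyclically $k$-edge-connected $N$-covers of $B$, and the proportion of them for which $h(G)$ has the value given in Theorem \ref{main} tends to $1$.
\end{cor}

\begin{cor}\label{uniform}
Fix $k\ge1$, and choose $G$ uniformly among the labelled cyclically $k$-edge-connected cubic graphs of even order $n$. Then $G$ a.a.s.\ has a Hist. If instead $G$ is chosen among those which are bipartite with two given sides of size $n/2$, then a.a.s.\ $h(G)=0$ for $n\equiv2\pmod4$ and $h(G)=2$ for $n\equiv0\pmod 4$. Both statements also hold with no connectivity condition.
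\end{cor}

\noindent\textbf{Remark:}
These are statements about almost all graphs. We do not prove that parity is the only obstruction in \emph{every} cubic graph of high cyclic edge-connectivity; see Question \ref{open}.

\medskip

By \eqref{leaves}, a random cubic graph a.a.s.\ has a spanning tree with $n/2+1$ leaves, which is the most possible. The previous bounds that we know of are $0.4146n$, due to Duckworth \cite{Duck}, and $0.4591n$, due to Acquaviva and Bal \cite{AB}. The latter authors asked whether $(1/2+o(1))n$ is attained, and suggested trying the second moment method.

We use the small subgraph conditioning method of Robinson and Wormald \cite{RW}. It was adapted to covers by Greenhill, Janson and Ruci\'nski \cite{GJR}, and applied to the number of all spanning trees of a random cubic graph by Greenhill, Kwan and Wind \cite{GKW}. As in \cite{GKW}, we handle two trees by first fixing their intersection. We write the moments as Gaussian integrals, in which the obstruction of Theorem \ref{old} appears as a sign. The determinants that arise are values of the Ihara zeta function of $B$, as one expects from the work of Watanabe and Fukumizu \cite{WF}.

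Section \ref{proofsec} contains the proof of Theorem \ref{main}. In Section \ref{appsec} we deduce the corollaries and settle the problem of Acquaviva and Bal in every degree.

\section{Proof of Theorem \ref{main}}\label{proofsec}

We use small subgraph conditioning in the following form; see \cite[Theorem 1]{Janson} or \cite[Section 4]{Wormald}. Here $(x)_a$ is the falling factorial.

\begin{fact}\label{ssc}
Let $\lambda_k>0$ and $\delta_k>-1$ satisfy $\sum_k\lambda_k\delta_k^2<\infty$. For each $N$, let $X$ and the $C_k$ be nonnegative integer random variables on one probability space, with $\E X>0$ for large $N$. Suppose that, as $N\to\infty$,
\begin{enumerate}
\item[(i)] the $C_k$ converge jointly to independent Poisson variables with means $\lambda_k$;
\item[(ii)] $\E\big[X\prod_k(C_k)_{a_k}\big]/\E X\to\prod_k(\lambda_k(1+\delta_k))^{a_k}$ for each finite sequence $(a_k)$ of nonnegative integers;
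\item[(iii)] $\E X^2/(\E X)^2\to\exp\big(\sum_k\lambda_k\delta_k^2\big)$.
\end{enumerate}
Then $X/\E X$ converges in distribution to an almost surely positive random variable. In particular, $X>0$ a.a.s.
\end{fact}

Fix $B$ and write $V=V(B)$. Put $j=1$ if $B$ is bipartite and $4\mid n$, and $j=0$ otherwise. Passing to a subsequence, we assume that $j$ does not depend on $N$. Put $\omega=4$ if $B$ is bipartite, with sides $V_1,V_2$, and $\omega=2$ otherwise. Let
\[
\kappa=2/\sqrt3,\qquad \eta=\tfrac12e^{i\pi/3}.
\]

Let $D$ be the set of \textit{darts} of $B$. An edge gives two opposite darts $d,d^{-1}$, and a semi-edge gives one dart $d=d^{-1}$. A half-edge of $G$ lies over the dart along which it leaves its vertex. Define the $D\times D$ matrix $A$ by $A_{de}=1$ if $e$ starts where $d$ ends and $e\ne d^{-1}$, and $A_{de}=0$ otherwise. Then $A/2$ is doubly stochastic. Any two darts with the same start have a common predecessor and $B$ is connected, so $A$ is irreducible. Hence
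\[
p(x)=\det(I-xA)\qquad\text{satisfies}\qquad \gamma:=\lim_{x\to1}\frac{p(x/2)}{1-x}>0 .
\]

Fix a dart $d_0$. Since $B$ has no loop, the edges of $G$ over $d_0$ form a matching. If $j=0$, a \textit{solution} is a Hist of $G$. If $j=1$, a \textit{solution} is a spanning tree $T$ with exactly two vertices of degree two, together with a half-edge over $d_0$ whose edge joins these two vertices and is not in $T$. We call this edge the \textit{extra edge}. Let $X$ be the number of solutions. By Theorem \ref{old}, it suffices to prove that $X>0$ a.a.s.

We encode solutions by labels from $\Lambda=\{\lin,\lout,\lcyc\}$. Let $s\mapsto s^*$ exchange $\lin$ and $\lout$ and fix $\lcyc$. The six permutations of $(\lin,\lout,\lout)$ and $(\lin,\lcyc,\lcyc)$ are the \textit{admissible} triples. A \textit{labelling} gives each half-edge of $G$ a label, with an admissible triple at every vertex. An edge is \textit{regular} if its labels are $s,s^*$ for some $s$, and is a \textit{tree edge} if one of its labels is $\lin$.

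Given a solution, choose a \textit{root edge} in $T$ and label both of its halves $\lin$. Direct the rest of $T$ away from it, with $\lout$ at tails and $\lin$ at heads. Label both halves of the extra edge $\lout$, and all remaining half-edges $\lcyc$. Conversely, a labelling with one edge $(\lin,\lin)$, with $j$ edges $(\lout,\lout)$ over $d_0$, and with all other edges regular has $n-1$ tree edges. It comes from a solution exactly when these contain no cycle, in which case we call it \textit{acyclic}.

For $r\in\{1,2\}$, an \textit{$r$-labelling} is an $r$-tuple of labellings. We regard its labels as elements of $\Lambda^r$ and apply ``admissible'', ``regular'' and $*$ in every coordinate. Put $q=3^r$. For $a,b,c\in\mathbb C^{\Lambda^r}$ let
\[
f_r(a,b,c)=\sum_{(s,t,t')\text{ admissible}}a(s)\,b(t)\,c(t').
\]
Let $J$ be the permutation matrix of $*$, and let $u=q^{-1/2}(1,\dots,1)$. Then $f_r(u,u,u)=\kappa^r$. Consider the real Euclidean space
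\[
\mathcal Z=\big\{(z_d)_{d\in D}:\ z_d\in\mathbb C^{\Lambda^r},\ z_{d^{-1}}=J\overline{z_d}\big\},\qquad |z|^2=\sum_d|z_d|^2,
\]
and put $\Phi_r(z)=\prod_{v\in V}f_r(z_{d_1},z_{d_2},z_{d_3})$, where $d_1,d_2,d_3$ are the darts starting at $v$.

Two kinds of \textit{sign change} preserve $\mathcal Z$ and $|\Phi_r|$, and each acts in one of the $r$ coordinates. The first negates all $\lcyc$-entries. The second, defined for bipartite $B$, negates the $\lin$-entries of the darts starting in $V_1$ and the $\lout$-entries of those starting in $V_2$. They generate a group of order $\omega^r$.

The step from $r=1$ to $r=2$ in the next lemma is the known multiplicativity of the injective norm of nonnegative tensors; see \cite{ZCH}.

\begin{lemma}\label{max}
Let $z\in\mathcal Z$ with $|z_d|=1$ for all $d$. Then $|\Phi_r(z)|\le\kappa^{r|V|}$. Up to multiplying the $z_d$ by scalars, equality holds exactly at the $\omega^r$ images of $(u,\dots,u)$ under sign changes.
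\end{lemma}

\begin{proof}
Let $a,b,c\in\mathbb R^\Lambda$ be nonnegative unit vectors with $\lin$-entries $\sin\alpha,\sin\beta,\sin\beta'$, where the angles lie in $[0,\pi/2]$. Put $t=\cos(\beta+\beta')$, so that $0\le\cos\beta\cos\beta'\le(1+t)/2$. By the Cauchy--Schwarz inequality,
\[
f_1(a,b,c)^2\le\big(\sin\alpha\cos\beta\cos\beta'+\cos\alpha\sin(\beta+\beta')\big)^2
\le\frac{(1+t)^2}4+1-t^2=\frac43-\frac34\Big(t-\frac13\Big)^2 .
\]
Thus $f_1(a,b,c)\le\kappa$. Equality forces $\beta=\beta'$ and $\sin^2\beta=1/3$, so by symmetry all three $\lin$-entries equal $1/\sqrt3$.

Suppose first that $z$ is nonnegative. For $r=1$ the bound follows. In the case of equality, $z_d(\lin)=1/\sqrt3$ and $z_d(\lout)=z_{d^{-1}}(\lin)=1/\sqrt3$ for all $d$, so $z_d=u$. For $r=2$, let $\rho_d(s)$ be the norm of the row $z_d(s,\cdot)$. Applying the bound on $f_1$ to triples of rows gives $\Phi_2(z)\le\kappa^{|V|}\Phi_1(\rho)\le\kappa^{2|V|}$. In the case of equality, all rows have norm $1/\sqrt3$ and $\lin$-entry $1/3$. Then $z_d(s,\lout)=z_{d^{-1}}(s^*,\lin)=1/3$, and again $z_d=u$.

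For general $z$ the bound follows by taking absolute values. Equality requires that all entries have the same modulus and that, at each vertex, all terms of $f_r$ are equal.

Let $r=1$, and put $x_d=z_d(\lcyc)/z_d(\lin)$ and $y_d=z_d(\lout)/z_d(\lin)$. At a vertex $v$, the six products $x_dx_e$ and $y_dy_e$ with $d\ne e$ are equal. So $x_d=x_v$ and $y_d=y_v$ depend only on the start $v$ of $d$, and $x_v^2=y_v^2$. The relation $z_{d^{-1}}=J\overline{z_d}$ gives $y_{d^{-1}}=y_d$ and $x_dx_{d^{-1}}=y_d$. Hence $y$ is constant and $y^4=y^2$, so $y=\pm1$ and $x_v=\pm1$. If $y=1$, then $x$ is constant. If $y=-1$, then $x$ is a proper $2$-colouring of $B$. These are the $\omega$ stated points.

Let $r=2$, and fix a vertex with darts $d_1,d_2,d_3$. For each admissible $(t_1,t_2,t_3)$, the three vectors $z_{d_a}(\cdot,t_a)$ have the same ratios $x,y$, as above. The admissible triples link all nine pairs $(a,t)$ together, so these ratios do not depend on $t$. Thus each $z_d$ is a tensor product of two vectors, and the argument for $r=1$ applies to both factors.
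\end{proof}

Call an $r$-labelling \textit{$\varepsilon$-typical} if, in every fibre, each of the $6^r$ admissible triples occurs within $\varepsilon N$ of $N/6^r$ times.

\begin{lemma}\label{typical}
There is $\varepsilon=\varepsilon(N)\to0$ such that the expected number of $r$-labellings which have at most four irregular edges and are not $\varepsilon$-typical is $O(\kappa^{rn}e^{-\sqrt N})$.
\end{lemma}

\begin{proof}
Let $\pi_v$ be the distribution of triples in the fibre of $v$, and let $\mu_d$ be its marginals. Then $\mu_{d^{-1}}=J\mu_d+O(1/N)$. Write $\ent$ for entropy. By Stirling's formula, the expected number of labellings with given $\pi$ is at most $N^{O(1)}e^{N\sigma(\pi)}$, where
\[
\sigma(\pi)=\sum_v\ent(\pi_v)-\frac12\sum_d\ent(\mu_d)
=\sum_v\sum_{(s_1,s_2,s_3)}\pi_v(s_1,s_2,s_3)\log\frac{\prod_a\sqrt{\mu_{d_a}(s_a)}}{\pi_v(s_1,s_2,s_3)} .
\]
By Jensen's inequality, $\sigma(\pi)\le\log\Phi_r(\sqrt\mu)$, with equality only if each $\pi_v$ is proportional to the numerators. So by Lemma \ref{max}, on the set where $\mu_{d^{-1}}=J\mu_d$, the function $\sigma$ has maximum $r|V|\log\kappa$, attained only when every $\pi_v$ is uniform. By compactness, for fixed $\varepsilon$ the expectation in the lemma is $O(\kappa^{rn}e^{-cN})$ with $c=c(\varepsilon)>0$. Now let $\varepsilon$ tend to zero slowly.
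\end{proof}

From now on \textit{typical} refers to this $\varepsilon(N)$. Next we count labellings, ignoring acyclicity. Let $L$ be a list of $\ell$ ordered pairs of elements of $\Lambda^r$. It is \textit{balanced} if, in each coordinate, one pair is $(\lin,\lin)$, exactly $j$ pairs are $(\lout,\lout)$, and the others are regular. An \textit{$L$-labelling} is an $r$-labelling together with a sequence of $\ell$ marked half-edges over $d_0$, lying on distinct \textit{special} edges. The special edges must carry the pairs of $L$, read from the marked half, and all other edges must be regular. Let $Y_L$ be the number of $L$-labellings.

In the order $\lin,\lout,\lcyc$, define
\[
R=\frac12\begin{pmatrix}0&1&1\\1&1&0\\1&0&1\end{pmatrix},\qquad
P=JR=\frac12\begin{pmatrix}1&1&0\\0&1&1\\1&0&1\end{pmatrix}.
\]
Here $2R_{st}$ is the number of admissible triples beginning with $s,t$. The eigenvalues of $R$ are $1,\pm1/2$, and those of $P$ are $1,\eta,\bar\eta$. Put $R_r=R^{\otimes r}$ and $P_r=P^{\otimes r}$.

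\begin{lemma}\label{count}
For each fixed balanced list $L$,
\[
\E Y_L\sim\frac{\omega^r\,(N/q)^\ell\,\kappa^{rn}}{\Delta_r},\qquad\text{where}\quad
\Delta_1=|p(\eta)|>0,\quad \Delta_2=|p(\eta)|^2\,|p(\eta^2)|\,p(1/4)>0 .
\]
\end{lemma}

\begin{proof}
There are $\sim N^{2\ell}$ choices for the ends of the special edges, and each choice is present with probability $\sim N^{-\ell}$. Fix one. There remain $m_d=N-O(1)$ half-edges over each dart $d$. They can be matched in $m_d!$ ways over an edge and in $(m_d-1)!!$ ways over a semi-edge.

Let $\Psi(z)$ be the product of $f_r$ over the vertices of $G$, where a non-special half-edge over $d$ supplies the argument $z_d$, and a special half-edge supplies the basis vector of its label. For a standard Gaussian vector $z\in\mathcal Z$, the expectation of $z_d(s)z_e(t)$ is $1$ if $e=d^{-1}$ and $t=s^*$, and is $0$ otherwise. By Wick's formula, $\E\Psi(z)$ therefore counts the ways to label the remaining half-edges and match them into regular edges.

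Let $\mathcal W=\{w\in\mathcal Z:w_d\perp u\text{ for all }d\}$, which has dimension $m=(q-1)|D|$. Substitute $z_d=t_d(u+w_d)$, where $t_{d^{-1}}=\overline{t_d}$. As $\Psi$ is homogeneous of degree $m_d$ in $z_d$, we can integrate out $t$. After division by the number of matchings, an edge contributes the factor
\[
\frac{(m_d+q-1)!}{m_d!\,(2\pi)^{q-1}}\sim\Big(\frac N{2\pi}\Big)^{q-1},
\]
and a semi-edge contributes $(2\pi)^{-(q-1)/2}\,\E|g|^{m_d+q-1}/\E g^{m_d}\sim(N/2\pi)^{(q-1)/2}$, where $g$ is a standard real Gaussian. With $\hat z_d=(u+w_d)/|u+w_d|$ we obtain
\begin{equation}\label{integral}
\E Y_L\sim N^\ell\Big(\frac N{2\pi}\Big)^{m/2}\int_{\mathcal W}\Psi(\hat z)\prod_d(1+|w_d|^2)^{-q/2}\,dw .
\end{equation}
This is an integral over a compact space with respect to its invariant measure. The space is a product of projective spaces, complex for edges and real for semi-edges. Since $\Psi$ is $\Phi_r^{N-2\ell}$ times a fixed polynomial, Lemma \ref{max} shows that the part outside fixed neighbourhoods of $\omega^r$ points is exponentially smaller than $\kappa^{rn}$.

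These points contribute equally, because sign changes preserve $\Psi$. For the first kind, note that each vertex and each special edge has an even number of labels $\lcyc$. For the second kind, count the labels $\lin$ over $V_1$ and $\lout$ over $V_2$. Their total number is congruent to $n/2$ modulo $2$, and the number on special edges is congruent to $1+j$. So $\Psi$ is multiplied by $(-1)^{n/2+1+j}$, which equals $1$ by the choice of $j$.

It remains to expand at $w=0$. Replacing one argument of $f_r(u,u,u)$ by a basis vector divides it by $\sqrt q$, so $\Psi=q^{-\ell}\kappa^{rn}$ at this point. Since $f_r(a,b,u)=\kappa^ra^TR_rb$ and $R_ru=u$, we have
\[
\Phi_r(\hat z)=\kappa^{r|V|}\exp\big(-\tfrac12Q(w)+O(|w|^3)\big),\qquad
Q(w)=\sum_d|w_d|^2-2\sum_{\{d,e\}}w_d^TR_rw_e ,
\]
where the last sum is over the pairs of distinct darts with the same start.

The matrix $R_r$ has norm $1/2$ on $u^\perp$. Hence the contribution $|w_d|^2+|w_e|^2-4\operatorname{Re}w_d^TR_rw_e$ of a pair to $2\operatorname{Re}Q$ is at least $|\overline{w_d}-2R_rw_e|^2$, and likewise with $d,e$ exchanged. Suppose that $\operatorname{Re}Q(w)=0$. Then $w_d$ depends only on the start of $d$, and $w_{d^{-1}}=J\overline{w_d}=2P_rw_d$. Thus $w_d=(2P_r)^2w_d$. The eigenvalues of $P_r$ on $u^\perp$ are
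\begin{equation}\label{eigen}
\eta,\bar\eta\quad(r=1),\qquad\qquad \eta,\eta,\bar\eta,\bar\eta,\eta^2,\bar\eta^2,\tfrac14,\tfrac14\quad(r=2).
\end{equation}
None of them is $\pm1/2$, so $w=0$. Therefore $\operatorname{Re}Q$ is positive definite, and in particular $\det Q\neq0$.

Using $w_d=J\overline{w_{d^{-1}}}$, we see that the symmetric bilinear form of $Q$ is $\overline w^{\,T}(I-A\otimes P_r)w'$. An orthonormal basis of $\mathcal W$ is a unitary basis of $\mathbb C^D\otimes u^\perp$. Hence $\det Q$ is the product of the values of $p$ at the numbers \eqref{eigen}, which is $\Delta_r^2$. By Laplace's method, the integral over a neighbourhood of $w=0$ is asymptotic to $\pm q^{-\ell}\kappa^{rn}(2\pi/N)^{m/2}/\Delta_r$. The sign is positive because $Y_L\ge0$, and \eqref{integral} gives the result.
\end{proof}

To deal with acyclicity we use a form of the determinant formula for multitype trees (compare \cite{BM}). Consider finitely many \textit{blocks} which carry \textit{in-plugs} and \textit{out-plugs}, with at most one in-plug on each block. Each plug has one of $\tau$ types, and there are $N_t\ge1$ in-plugs and $N_t$ out-plugs of type $t$. Independently for each type, join the out-plugs to the in-plugs by a uniformly random bijection. This gives a digraph on the blocks. Let $M_{st}$ be the proportion of the out-plugs of type $t$ which lie on a block with an in-plug of type $s$.

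\begin{lemma}\label{plugs}
The probability that the digraph has no cycle or loop is $\det(I-M)$. If exactly one block has no in-plug, and it has $b_t$ out-plugs of type $t$, then
\begin{equation}\label{cofactor}
\det(I-M)=\sum_t\theta_t\,b_t/N_t ,
\end{equation}
where $\theta_t$ is the cofactor of the entry $(1,t)$ of $I-M$. The $\theta_t$ are bounded in terms of $\tau$. If $M$ tends to a doubly stochastic matrix $M_\infty$, then each $\theta_t$ tends to $\tau^{-1}\lim_{x\to1}\det(I-xM_\infty)/(1-x)$.
\end{lemma}

\begin{proof}
Let $K$ be the adjacency matrix of the digraph. All indegrees are at most one, so its cycles are directed and disjoint. Hence $\det(I-K)$ is $1$ if there is no cycle, and $0$ otherwise. Expand this determinant into principal minors $\det K[S]$. If two blocks in $S$ have in-plugs of the same type, then their columns are exchangeable, and $\E\det K[S]=0=\det\E K[S]$. Otherwise the columns are independent, and again $\E\det K[S]=\det\E K[S]$. So the probability is $\det(I-\E K)$.

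Now $\E K=UW$, where $U_{xt}$ is the proportion of the out-plugs of type $t$ which lie on block $x$, and $W_{ty}$ indicates whether block $y$ has an in-plug of type $t$. Since $WU=M$, the first assertion follows.

Column $t$ of $I-M$ has sum $b_t/N_t$. Adding all other rows to the first gives \eqref{cofactor}. The entries of $M$ lie in $[0,1]$, so the cofactors are bounded. Finally, $I-M_\infty$ has zero row and column sums. So all its cofactors are equal, and the trace of its adjugate is $\lim_{x\to1}\det(I-xM_\infty)/(1-x)$.
\end{proof}

We need the following balanced lists. For $r=1$, the list consists of $(\lin,\lin)$ for the root edge and, if $j=1$, of $(\lout,\lout)$ for the extra edge. For $r=2$, it begins with two root edges. Both halves of the first are labelled $(\lin,\lcyc)$, and both halves of the second are labelled $(\lcyc,\lin)$. If $j=1$, the extra edges follow. Either they coincide, which gives one list of length $3$, or each of them is regular in the other coordinate, which gives nine lists of length $4$.

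The \textit{frame} of an $L$-labelling consists of the labels of all half-edges and of the marked extra edges. Given a frame, we choose uniformly a \textit{completion}, that is, a cover with marked root edges which turns the frame into an $L$-labelling. Frames with no completion are ignored. Imagine each root edge subdivided by a \textit{root block} with two half-edges. Then a completion consists of independent uniform matchings, which join the half-edges over $d$ with label $s$ to those over $d^{-1}$ with label $s^*$.

\begin{lemma}\label{acyclic}
The following hold uniformly over typical frames.
\begin{enumerate}
\item[(a)] For $r=1$, the completion is acyclic with probability $\sim2\gamma/n$. This remains true if we condition on a bounded set of non-special edges whose tree edges form a forest. The probability is $O(1/n)$ after conditioning on any bounded set of edges, with or without the root edge.
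\item[(b)] For $r=2$, both coordinates are acyclic with probability
\[
\sim(2\gamma/n)^2\,|p(\eta/2)|^4\,p(1/4)^{-2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the vertices and the root block as blocks. The plugs of type $d$ are the half-edges over $d^{-1}$ labelled $\lin$ and the half-edges over $d$ labelled $\lout$, except those on the extra edge. The root block has two out-plugs. Here $N_d\sim N/3=n/|D|$ and $M\to A/2$, so Lemma \ref{plugs} gives $2\gamma/n$.

Prescribed tree edges which form a forest can be contracted. This changes $M$ by $O(1/N)$. It leaves exactly one block without an in-plug, and that block is unchanged unless the root edge is prescribed. In any case it has $O(1)$ out-plugs, so \eqref{cofactor} gives the other assertions.

(b) Let $T_1,T_2$ be the sets of tree edges in the two coordinates. For $T_1$, use plugs of type $(d,t)$, with out-plugs labelled $(\lout,t)$ over $d$ and in-plugs labelled $(\lin,t^*)$ over $d^{-1}$. If the extra edge of the second coordinate lies in $T_1$, contract it. There are $\sim N/9$ plugs of each kind and type, and
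\[
M_{(d,t),(e,t')}\to A_{de}\,\frac{2R_{t^*t'}/36}{1/9},\qquad\text{that is,}\qquad M\to\tfrac12A\otimes P .
\]
Since $\det(I-\frac x2A\otimes P)=p(x/2)\,p(x\eta/2)\,p(x\bar\eta/2)$, Lemma \ref{plugs} and symmetry give
\begin{equation}\label{single}
n\Pr(T_a\text{ is acyclic})\to2\gamma\,|p(\eta/2)|^2\qquad(a=1,2).
\end{equation}

Let $F$ consist of the non-special edges in $T_1\cap T_2$. These use exactly the types with $t\ne\lcyc$. The submatrix $P'$ of $P$ on $\{\lin,\lout\}$ is triangular with diagonal entries $1/2$. By Lemma \ref{plugs}, applied to these types only, $F$ is acyclic with probability tending to $\det(I-\frac12A\otimes P')=p(1/4)^2$. Let $\mathcal E_a$ be the event that $F$, together with any extra edge lying in $T_a$, is acyclic. This event has the same limiting probability and implies that $F$ is acyclic. Hence $\Pr(\mathcal E_1\cap\mathcal E_2)\to p(1/4)^2$ as well.

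Given $F$, the remaining edges of $T_1$ and those of $T_2$ are chosen independently. On $\mathcal E_1$, take the components of the forest just described as blocks. Each has one in-plug, of some type $(d,\lcyc)$, and the root block still has two out-plugs. So $T_1$ is acyclic with conditional probability $\det(I-M^F)=O(1/n)$, where $M^F$ is the matrix of this system of blocks.

We claim that $M^F$ converges in probability to a fixed matrix. Start from a random out-plug of type $(e,\lcyc)$, and pass repeatedly from a vertex to its parent in $T_1$ until an in-plug of some type $(d,\lcyc)$ is met. Then $M^F_{de}$ is the probability, given $F$, of stopping at this type. Expose $F$ only along the walk. The types in any bounded number of steps then converge to a Markov chain whose transition matrix is the transpose of $\frac12A\otimes P$. This chain stops almost surely, since $\frac12A\otimes P'$ has spectral radius $1/2$. Two walks from independent starting plugs are asymptotically independent. So the entries of $M^F$ have convergent means and vanishing variances, which proves the claim.

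By \eqref{cofactor}, $n\Pr(T_a\text{ is acyclic}\mid F)$ is bounded, and on $\mathcal E_a$ it converges in probability to a constant $c_a$. Thus the limit in \eqref{single} equals $c_a\,p(1/4)^2$, while $n^2$ times the probability in (b) tends to $c_1c_2\,p(1/4)^2$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call a solution, or a pair of solutions, typical if every choice of root edges gives a typical labelling. By Lemma \ref{typical}, the others are negligible in all expectations below, even when weighted by a power of $N$.

In a typical solution, $\sim2N/3$ half-edges over $d_0$ lie on tree edges and can be marked as the root. So Lemmas \ref{count} and \ref{acyclic}(a) give
\begin{equation}\label{first}
\E X\sim\frac3{2N}\cdot\frac{2\gamma}n\cdot\frac{\omega\,(N/3)^{1+j}\kappa^n}{\Delta_1}
=\frac{\omega\gamma\,(N/3)^j\kappa^n}{n\,|p(\eta)|}.
\end{equation}
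In a typical pair, each of the two roots can be marked in $\sim2N/9$ ways, since it must be labelled $\lcyc$ in the other coordinate. When $j=1$, the pairs with a common extra edge have a shorter list, and so form a proportion $O(1/N)$. Lemmas \ref{count} and \ref{acyclic}(b) give
\[
\E X^2\sim\Big(\frac9{2N}\Big)^2\cdot\Big(\frac{2\gamma}n\Big)^2\frac{|p(\eta/2)|^4}{p(1/4)^2}\cdot9^j\,\frac{\omega^2(N/9)^{2+2j}\kappa^{2n}}{\Delta_2}.
\]
Therefore
\begin{equation}\label{ratio}
\frac{\E X^2}{(\E X)^2}\to\frac{|p(\eta/2)|^4}{|p(\eta^2)|\;p(1/4)^3}.
\end{equation}

For $k\ge2$, let $C_k$ be the number of cycles of length $k$ in $G$, and let $\lambda_k=\tr A^k/(2k)$. We omit those $k$ for which $\lambda_k=0$, as then $C_k=0$. Each of the $\tr A^k$ closed sequences of darts has $\sim N^k$ possible lifts with distinct vertices, each present with probability $\sim N^{-k}$, and every cycle is counted $2k$ times. Tuples of distinct cycles which are not disjoint have more edges than vertices, so their expected number is $O(1/N)$. The method of moments now gives condition (i) of Fact \ref{ssc}.

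For (ii), repeat this count in the completion of a typical frame with $r=1$. Record also the labels $s_1,\dots,s_k$ of the half-edges by which the cycle leaves its vertices. There are $(2R_{s_a^*s_{a+1}}+o(1))N/6$ choices for the vertex between steps $a$ and $a+1$, and each edge is present with probability $\sim3/N$. So the sequence of labels has weight $\prod_aP_{s_as_{a+1}}$. A sequence without $\lcyc$ gives a cycle of tree edges and must be discarded. The remaining sequences have total weight
\[
\tr P^k-\tr (P')^k=1+\delta_k,\qquad\text{where}\quad\delta_k=\eta^k+\bar\eta^k-2^{1-k}.
\]
By Lemma \ref{acyclic}(a), conditioning on a bounded number of disjoint cycles of this kind does not change the asymptotic probability of acyclicity. Tuples of cycles which are not disjoint, or which use a special edge, have expected number $O(1/N)$, and given any one of them the probability of acyclicity is $O(1/n)$. This proves (ii).

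We have $\delta_2=-3/4$ and $|\delta_k|\le2^{2-k}$, so $\delta_k>-1$ for all $k\ge2$. Since $\tr A=0$, we have $\sum_{k\ge2}\lambda_kx^k=-\frac12\log p(x)$ for $|x|<1/2$. Moreover,
\[
\delta_k^2=(\eta^2)^k+(\bar\eta^2)^k+6\cdot4^{-k}-4(\eta/2)^k-4(\bar\eta/2)^k .
\]
Hence $\sum_k\lambda_k\delta_k^2$ converges, and its exponential is the right-hand side of \eqref{ratio}. This is (iii), and Fact \ref{ssc} shows that $X>0$ a.a.s.
\end{proof}

\noindent\textbf{Remark:}
For $j=0$, Fact \ref{ssc} and \eqref{first} show that the number of Hists is of order $(2/\sqrt3)^n/n$ in probability. In both cases we obtain a decomposition of $G$ into a spanning tree, a $2$-regular subgraph and a matching with $j\le1$ edges. Ma \cite{Ma} has recently proved Hoffmann-Ostenhof's conjecture that every connected cubic graph has such a decomposition when the size of the matching is unrestricted.

\section{Hists in random regular graphs}\label{appsec}

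To impose cyclic edge-connectivity we use a standard first moment argument.

\begin{lemma}\label{cyclic}
For every base $B$ and every $k\ge1$, the probability that a random $N$-cover of $B$ is simple and cyclically $k$-edge-connected is bounded away from zero for large $N$.
\end{lemma}

\begin{proof}
Consider sets $S$ of at most $n/2$ vertices with fewer than $k$ edges leaving them. Since $B$ is connected, such a set meets every fibre in $s+O(1)$ vertices for some $s\le N/2$. There are at most $N^{O(1)}\binom Ns^{|V|}$ candidates with a given $s$. The matching over an edge of $B$ has fewer than $k$ edges leaving $S$ with probability at most $N^{O(1)}\binom Ns^{-1}$. For a semi-edge the bound is $N^{O(1)}\binom Ns^{-1/2}$. All implied constants depend only on $B$ and $k$.

So the expected number of these sets is at most $N^{O(1)}\binom Ns^{-|V|/2}$ for each $s$. The sum over $s_0\le s\le N/2$ tends to zero if $s_0$ is a large constant. Thus there is a constant $c\ge2$ such that a.a.s.\ all these sets have at most $c$ vertices. With probability tending to $\exp(-\sum_{a=2}^c\lambda_a)>0$, the cover has no cycle of length at most $c$. If both events hold, then the cover is simple and none of these sets contains a cycle. As every large cubic graph has two disjoint cycles, the lemma follows.
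\end{proof}

Two sequences of probability measures are \textit{contiguous} if the same events have probability tending to zero in both.

\begin{fact}[Molloy, Robalewska, Robinson and Wormald \cite{MRRW}]\label{contig}
The uniformly random cubic graph on $n$ labelled vertices is contiguous with the union of three uniformly random perfect matchings, conditioned to be disjoint. The same holds for bipartite cubic graphs and perfect matchings between two given sides of size $n/2$.
\end{fact}

\begin{proof}[Proof of Corollaries \ref{covers} and \ref{uniform}]
An event which holds a.a.s.\ still does so after conditioning on an event whose probability is bounded away from zero. So Corollary \ref{covers} follows from Theorem \ref{main} and Lemma \ref{cyclic}.

For Corollary \ref{uniform}, let $B$ be one vertex with three semi-edges, or two vertices joined by three edges. The random covers of these bases, conditioned to be simple, are the two matching models in Fact \ref{contig}. Hence the conclusions of Theorem \ref{main} and Lemma \ref{cyclic} hold in the two uniform models, and we may condition once more.
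\end{proof}

Let $\varphi(G)$ be the largest number of vertices which have the same degree in a spanning tree as in $G$. If $G$ is $d$-regular, then $\varphi(G)\le(n-2)/(d-1)$. Acquaviva and Bal \cite{AB} asked whether the uniformly random $d$-regular graph $G_{n,d}$ satisfies $\varphi(G_{n,d})=(1+o(1))\,n/(d-1)$. This is so for cubic graphs only.

\begin{prop}\label{full}
A.a.s.\ $\varphi(G_{n,3})=n/2-1$, and the smallest connected dominating set of $G_{n,3}$ has $n/2-1$ vertices. For each $d\ge4$ there is $\varepsilon>0$ such that a.a.s.\ $\varphi(G_{n,d})<(\frac1{d-1}-\varepsilon)n$.
\end{prop}

\begin{proof}
The connected domination number is the least number of non-leaves in a spanning tree. So the case $d=3$ follows from Corollary \ref{uniform} and \eqref{leaves}.

For $d\ge4$ we use a uniformly random pairing of the $dn$ half-edges, which gives a simple graph with probability bounded away from zero \cite{Wormald}. Suppose that a spanning tree $T$ has at least $(\frac1{d-1}-\varepsilon)n$ vertices of degree $d$. Direct $T$ away from a vertex, label its half-edges $\lin$ and $\lout$ as before, and label all other half-edges $\lcyc$. Since $\sum_v(\deg_Tv-1)=n-2$, at most $(d-1)\varepsilon n+1$ labels $\lout$ lie at vertices of degree less than $d$ in $T$. Choosing the root, the labels $\lin$, the vertices of degree $d$ and these further labels $\lout$, we see that there are at most
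\[
d^{\,n}\exp\Big(n\ent\big(\tfrac1{d-1},\tfrac{d-2}{d-1}\big)+n\xi(\varepsilon)+o(n)\Big)
\]
possible labellings, where $\xi(\varepsilon)\to0$ as $\varepsilon\to0$. For each of them, all edges are regular with probability
\[
\frac{(n-1)!\,(dn-2n+1)!!}{(dn-1)!!}=n^{O(1)}\,d^{-n}\Big(\frac{d-2}d\Big)^{(d-2)n/2}.
\]
For $d\ge4$,
\[
\ent\big(\tfrac1{d-1},\tfrac{d-2}{d-1}\big)\le\log3-\tfrac23\log2<\log2\le\tfrac{d-2}2\log\tfrac d{d-2}.
\]
So the expected number of such trees tends to zero when $\varepsilon$ is small.
\end{proof}

Theorem \ref{main} shows that any further obstruction to a Hist must disappear in almost all large covers of a given graph. Whether high cyclic edge-connectivity alone removes it remains open.

\begin{ques}\label{open}
Is there a $k$ such that every cyclically $k$-edge-connected cubic graph has a Hist, unless it is bipartite and its order is divisible by $4$?
\end{ques}

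The dodecahedron has no Hist \cite{HNO}, so such a $k$ would be at least $6$.

\end{document}
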